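\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\I}{\mathbb{I}_2}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
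\allowdisplaybreaks

\begin{document}

\title{A short proof of global existence for the 2D compressible nematic liquid crystal flows with large initial data and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Ma and Xu proved that the periodic 2D compressible nematic liquid crystal system has global solutions for large data with vacuum when the bulk viscosity is large. We give a short proof of their theorem. The main observation is that the time-weighted estimate for the acceleration need not be uniform in the bulk viscosity: a crude version, after one interpolation, already bounds the density for all time. No commutator estimate, space-time pressure estimate or decay estimate is needed for this bound. We also prove their uniqueness theorem by a direct energy estimate.
\end{abstract}

\noindent\textbf{Keywords:} Compressible nematic liquid crystal flows; global existence; large bulk viscosity; uniqueness; vacuum

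\medskip
\noindent\textit{2020 AMS Subject Classification}: 76A15, 76N10, 35Q35

\section{Introduction and main results}

On the torus $\T=\mathbb{R}^2/\mathbb{Z}^2$, the density $\rho\ge0$, the velocity $\bu$ and the director $\bd\in\mathbb{S}^1$ of a compressible nematic liquid crystal satisfy
\begin{equation}\label{LC}
\left\{
\begin{aligned}
&\rho_t+\Dv(\rho\bu)=0,\\
&(\rho\bu)_t+\Dv(\rho\bu\otimes\bu)+\nabla P=\cL\bu-\Dv\big(\nabla\bd\odot\nabla\bd-\tfrac12|\nabla\bd|^2\I\big),\\
&\bd_t+\bu\cdot\nabla\bd=\Delta\bd+|\nabla\bd|^2\bd.
\end{aligned}
\right.
\end{equation}
Here $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$, the pressure is $P=a\rho^\gamma$ with $a>0$ and $\gamma\ge1$, and
\[
\cL=\mu\Delta+(\mu+\lambda)\nabla\Dv,\qquad \mu>0,\qquad \nu:=2\mu+\lambda>0.
\]
We prescribe initial data, normalized as usual:
\begin{equation}\label{data}
(\rho,\rho\bu,\bd)|_{t=0}=(\rho_0,\rho_0\bu_0,\bd_0),\qquad \int_{\T}\rho_0\dx=1,\qquad\int_{\T}\rho_0\bu_0\dx=0.
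\end{equation}

System \eqref{LC} is a compressible version of Lin's simplification \cite{Lin} of the Ericksen--Leslie model. For large two-dimensional data with the director confined to a half circle or hemisphere, Jiang, Jiang and Wang \cite{JJW} constructed weak solutions, and Zhong and Zhou \cite{ZZ} constructed strong solutions when $\lambda=\rho^\beta$, $\beta>4/3$. In the latter model, Lei and Wang \cite{LW} removed the restriction on the director by using its angle as the unknown.

For constant viscosities, solutions of the compressible Navier--Stokes equations with discontinuous density and small energy go back to Hoff \cite{H95}. Danchin and Mucha \cite{DM} showed that on $\T$ smallness of the data can be replaced by largeness of $\nu$. This was developed by Liao and Zodji \cite{LZ}, by Lei and Xiong \cite{LX} and, for magnetohydrodynamics (MHD), by Wang, Wu and Zhong \cite{WWZ}. Liu, Ma and Xu \cite{LMX} recently obtained the corresponding theorem for \eqref{LC}. Our purpose is to give a simpler proof of it.

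\medskip
\noindent\textbf{Notations}: (1) We write $\int f=\overline f=\int_{\T}f\dx$, $\widetilde f=f-\overline f$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\T)}$. The subscript $loc$ means ``on $(0,T)$ for every finite $T$''.

\noindent(2) We set $(\nabla\bu)_{ij}=\partial_j\bu^i$, $(\Dv S)_i=\partial_jS_{ij}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The Leray projector is $\mathbb{P}$. The vorticity and the effective viscous flux are
\[
\omega=\curl\bu=\nabla^\perp\cdot\bu,\qquad F=\nu\Dv\bu-P .
\]
Thus $\tF=\nu\Dv\bu-\tP$, $\|\nabla\mathbb{P}\bu\|_2=\|\omega\|_2$ and $\|\nabla^2\mathbb{P}\bu\|_2=\|\nabla\omega\|_2$.

\noindent(3) We use the two derivatives $\dot f=f_t+\bu\cdot\nabla f$ and $\D f=f_t+\Dv(f\bu)$, both acting entrywise.

\medskip
The initial energy is
\[
C_0=\int\Big(\frac12\rho_0|\bu_0|^2+\frac12|\nabla\bd_0|^2+G(\rho_0)\Big),\qquad G(\rho)=\rho\int_1^\rho\frac{P(s)-P(1)}{s^2}\,\mathrm{d}s\ge0 .
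\]
We assume, with an arbitrary constant $N_0$, that
\begin{equation}\label{H1}
0\le\rho_0\in L^\infty,\qquad(\bu_0,\nabla\bd_0)\in H^1,\qquad
\mu\|\nabla\mathbb{P}\bu_0\|_2^2+\nu\|\Dv\bu_0\|_2^2+\|\nabla^2\bd_0\|_2^2\le N_0,
\end{equation}
and that
\begin{equation}\label{H2}
\bd_0=(\sin\theta_0,\cos\theta_0)\quad\text{for some }\theta_0\in H^2(\T).
\end{equation}
Put $\rho^*=2e^{\frac{\gamma-1}{a\gamma}C_0}\|\rho_0\|_\infty$. The main result is the following.

\begin{Theorem}\label{T1}
Assume \eqref{data}--\eqref{H2}. There is $\nu_0$, depending only on $a,\mu,\gamma,C_0,N_0$ and $\|\rho_0\|_\infty$, such that for $\nu\ge\nu_0$ the problem \eqref{LC}--\eqref{data} has a global distributional solution with $0\le\rho\le\rho^*$, $|\bd|=1$ and
\begin{equation}\label{reg}
\left\{
\begin{aligned}
&\rho\in C([0,\infty);L^p)\ \ (1\le p<\infty),\qquad(\sqrt\rho\bu,\nabla\bd)\in C([0,\infty);L^2),\\
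&(\bu,\nabla\bd)\in L^\infty(0,\infty;H^1),\qquad(\nabla^2\mathbb{P}\bu,\nabla F,\nabla\bd_t,\nabla^3\bd,\sqrt\rho\dot\bu)\in L^2(0,\infty;L^2),\\
&\sqrt t\,(\sqrt\rho\dot\bu,\nabla^3\bd,\nabla\bd_t)\in L^\infty_{loc}(0,\infty;L^2),\qquad
\sqrt t\,(\nabla\dot\bu,\bd_{tt},\nabla^2\bd_t)\in L^2_{loc}(0,\infty;L^2),\\
&(\Dv\bu,\curl\bu)\in L^r_{loc}(0,\infty;L^\infty)\ \ (1<r<2).
\end{aligned}
\right.
\end{equation}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1.1]{LMX}. There it is assumed that $\bd_{02}\ge\epsilon_0>0$, which gives \eqref{H2} with $\theta_0=\arctan(\bd_{01}/\bd_{02})$. Condition \eqref{H2} asks only that $\bd_0$ be homotopic to a constant.
\end{Remark}

The accompanying uniqueness theorem of \cite{LMX} also has a short proof, independent of the first.

\begin{Theorem}\label{T2}
Let $P=a\rho$ and $\mu,\nu,T>0$. Then \eqref{LC}--\eqref{data} has at most one solution on $[0,T]\times\T$ with bounded density and with the regularity \eqref{reg} on $[0,T]$.
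\end{Theorem}

We now explain what is simplified. The heart of Theorem \ref{T1} is the upper bound for $\rho$. In \cite{LMX}, following \cite{De,DM}, it comes from a modified logarithm of the density and a Riesz commutator estimate. That proof also uses a space-time estimate of the pressure, an auxiliary pressure potential, and a long computation which makes Hoff's time-weighted estimate uniform in $\nu$. For the Navier--Stokes equations, Lei and Xiong \cite{LX} work with $\|\tF\|_\infty$ instead of the commutator, and theirs is the closest argument to ours. They still use the pressure estimate and the uniform weighted estimate, and they prove exponential decay in order to handle large times. The MHD proof in \cite{WWZ} uses a logarithmic interpolation inequality and a second bootstrap hypothesis on the pressure.

We need none of these steps. The $H^1$ estimate bounds $\nabla F$ in $L^2(0,\infty;L^2)$ uniformly in $\nu$. Each of its error terms contains a factor of the energy dissipation, so it closes by itself. In the weighted estimate we bound every error term by its absolute value. This takes a few lines and gives a weighted $L^2(0,\infty;L^4)$ bound for $\nabla F$ of size $\nu$. Since $H^1(\T)$ only just fails to embed in $L^\infty$, an arbitrarily small power of the second bound suffices:
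\begin{equation}\label{key}
\int_0^\infty\min\{t,1\}^{\varepsilon}\|\tF\|_\infty^2\dt\le M_\varepsilon\nu^{2\varepsilon}\qquad(0<\varepsilon<1).
\end{equation}
The mass equation reads $\dot\rho/\rho=-(\tF+\tP)/\nu$, and its factor $1/\nu$ beats this loss. So \eqref{key} bounds the density for all time. It also gives the last line of \eqref{reg}.

The other ingredients are known. We use the angle as in \cite{LW}; in \cite{LMX} it appears only in a rigidity lemma. The fluid part of the $H^1$ identity is that of Huang and Li \cite{HL} and of \cite{LX}, and we add the elastic stress in one line by noting that it is trace free. The weighted estimate is Hoff's \cite{H95}, and the argument along particle paths is of the type used in \cite{H95,Zl}. The continuation and compactness arguments follow \cite{HLX,DM} and \cite{Lions}. For uniqueness we estimate the density in $H^{-1}$ as in \cite{H06,DM,LMX}, using Yudovich's choice of exponent \cite{Yu}. The backward parabolic system of those papers is replaced by one elliptic equation and a change of unknown.

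\medskip
\textbf{Organization of the paper}. Section 2 lists the classical facts we use and rewrites the system. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4.

\section{Preliminaries}

Besides the Sobolev and Poincar\'e inequalities, we use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2,\qquad \|f\|_\infty^2+\|\nabla f\|_2^2\le C\|f\|_2\|\Delta f\|_2\qquad(\overline f=0),
\end{equation}
and the Calder\'on--Zygmund and Beale--Kato--Majda inequalities (for the latter see \cite{BKM,HLX})
\begin{align}
\|\nabla\bv\|_p&\le Cp\,(\|\Dv\bv\|_p+\|\curl\bv\|_p)\qquad(2\le p<\infty),\label{CZ}\\
\|\nabla\bv\|_\infty&\le C(1+\|\Dv\bv\|_\infty+\|\curl\bv\|_\infty)\log(e+\|\nabla^2\bv\|_4).\label{BKM}
\end{align}
We also use two Moser-type consequences of H\"older's inequality and interpolation (see \cite[Chapter 13]{Ta}). For smooth $h$, $m\ge1$ and $|\beta|+|\beta'|=m$,
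\begin{align}
\|h(U)\|_{H^m}+\|h(U)\nabla U\|_{H^{m-1}}&\le C(h,m,\|U\|_\infty)(1+\|U\|_{H^m}),\label{Mo1}\\
\|\partial^\beta f\,\partial^{\beta'}g\|_2&\le C_m\big(\|f\|_4\|g\|_{W^{m,4}}+\|g\|_4\|f\|_{W^{m,4}}\big).\label{Mo2}
\end{align}
Finally, if $\rho\ge0$ and $\int\rho=1$, then $\overline f=\int\rho f-\int\rho\widetilde f$, whence
\begin{equation}\label{Po}
\|f\|_{H^1}\le\Big|\int\rho f\Big|+C\|\rho\|_\infty\|\nabla f\|_2 .
\end{equation}

The next inequality is Wente's \cite{We}; see also \cite{CLMS}. On the torus it needs no Hardy space theory.

\begin{Lemma}\label{Wente}
For smooth $f$ and $\bv$ on $\T$, $\ \big|\int f\det\nabla\bv\big|\le C\|\nabla f\|_2\|\nabla\bv\|_2^2$.
\end{Lemma}
\begin{proof}
The integral is a constant multiple of $\sum_{k+l+m=0}(l\wedge m)\hat f_k\hat\bv^1_l\hat\bv^2_m$. Since $|l\wedge m|=|k\wedge l|=|k\wedge m|$, this factor is at most the product of the two smallest of $|k|,|l|,|m|$. By symmetry it therefore suffices to bound $\sum x_ky_lz_m/|k|$ over $k+l+m=0$, $|k|\ge|l|\ge|m|>0$, for nonnegative unit vectors $x,y,z\in\ell^2(\mathbb{Z}^2)$. In this range $|k|\le2|l|$. By the Cauchy--Schwarz inequality, the square of the sum is at most
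\[
\sum_{k,m}x_k^2z_m^2\cdot\sum_{l\ne0}y_l^2\sum_{|l|\le|k|\le2|l|}|k|^{-2}\le C.\qedhere
\]
\end{proof}

We look for the director in the form $\bd=(\sin\theta,\cos\theta)$ with $\theta$ periodic, and put
\[
\bb=\nabla\theta,\qquad\sigma=\bb\otimes\bb-\tfrac12|\bb|^2\I,\qquad\text{so that}\quad\operatorname{tr}\sigma=0,\quad\Dv\sigma=\bb\Delta\theta .
\]
With $\mathbf e=(\cos\theta,-\sin\theta)$ we have $\dot\bd=\dot\theta\,\mathbf e$, $\Delta\bd+|\nabla\bd|^2\bd=\Delta\theta\,\mathbf e$ and $\nabla\bd\odot\nabla\bd=\bb\otimes\bb$. Hence \eqref{LC} follows from
\begin{equation}\label{S}
\D\rho=0,\qquad\rho\dot\bu=\nabla F+\mu\nabla^\perp\omega-\Dv\sigma,\qquad\dot\theta=\Delta\theta .
\end{equation}
Also $|\bb|=|\nabla\bd|$, and $|\nabla\bb|\le|\nabla^2\bd|$ because $\partial_i\partial_j\theta=\mathbf e\cdot\partial_i\partial_j\bd$.

When $\rho=e^q>0$, the unknown $U=(q,\bu,\bb)$ solves the symmetric hyperbolic-parabolic system
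\begin{equation}\label{HP}
q_t+\bu\cdot\nabla q=-\Dv\bu,\qquad\bu_t-e^{-q}\cL\bu=f_1,\qquad\bb_t-\Delta\bb=f_2,
\end{equation}
where $f_1=-\bu\cdot\nabla\bu-e^{-q}(\nabla P+\bb\Dv\bb)$ and $f_2=-\nabla(\bu\cdot\bb)$. Conversely, if $\bb(0)=\nabla\theta(0)$, then solving $\theta_t-\Delta\theta=-\bu\cdot\bb$ recovers \eqref{S} from \eqref{HP}. We use the classical local theory for such systems. It is written on $\mathbb{R}^n$ in the references; the proof, an iteration based on $H^s$ energy estimates, is the same on $\T$.

\begin{Lemma}[\cite{VK,Ka}]\label{local}
For $U(0)\in H^6(\T)$ there is $T>0$, depending only on the coefficients and on a bound for $\|U(0)\|_{H^6}$, such that \eqref{HP} has a unique solution $U\in C([0,T];H^6)$ with $(\bu,\bb)\in L^2(0,T;H^7)$.
\end{Lemma}

We call these solutions smooth. The last fact is the renormalization theorem of DiPerna and Lions.

\begin{Lemma}[\cite{DL,Lions}]\label{renorm}
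Let $\bu\in L^2(0,T;H^1)$, and let $\rho\in C([0,T];H^{-1})$ be a bounded nonnegative distributional solution of $\rho_t+\Dv(\rho\bu)=0$. Then $\rho\in C([0,T];L^p)$ for $p<\infty$, and
\[
\int(\rho\log\rho)(t)=\int(\rho\log\rho)(0)-\int_0^t\!\!\int\rho\Dv\bu\qquad(0\le t\le T).
\]
\end{Lemma}

\section{Proof of Theorem \ref{T1}}

Let $\nu\ge\max\{1,\mu\}$. We consider a smooth solution of \eqref{S} on $[0,T]$ which at $t=0$ satisfies
\begin{equation}\label{adm}
\begin{gathered}
\int\rho=1,\qquad\int\rho\bu=0,\qquad0<\rho\le\|\rho_0\|_\infty,\\
\int\Big(\frac12\rho|\bu|^2+\frac12|\bb|^2+G(\rho)\Big)\le C_0+\frac a{4\gamma},\qquad
\mu\|\omega\|_2^2+\nu\|\Dv\bu\|_2^2+\|\nabla\bb\|_2^2\le N_0 .
\end{gathered}
\end{equation}
Up to and including Proposition \ref{P3} we assume that
\begin{equation}\label{boot}
\rho\le\rho^*\quad\text{on }[0,T]\times\T .
\end{equation}
Constants $M$ depend only on $a,\mu,\gamma,C_0,N_0,\|\rho_0\|_\infty$, and never on $\nu$ or $T$. Set
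\[
A^2=\|\nabla\bu\|_2^2+\|\nabla\bb\|_2^2,\qquad B^2=\|\sqrt\rho\dot\bu\|_2^2+\|\Delta\bb\|_2^2,\qquad Y=A^2+B^2,\qquad\tau=\min\{t,1\}.
\]

\begin{Lemma}\label{L1}
We have
\begin{gather}
\|\bb\|_2\le M,\qquad\overline P\le\frac54a+(\gamma-1)C_0,\qquad\int_0^TA^2\dt\le M,\label{en}\\
\|\bb\|_\infty^2+\|\nabla F\|_2+\|\nabla\omega\|_2\le MB,\qquad\nu^{-1}\|\tF\|_2\le M(1+A).\label{ell}
\end{gather}
\end{Lemma}
\begin{proof}
Testing the last two equations of \eqref{S} with $\bu$ and $-\Delta\theta$ gives
\[
\ddt\int\Big(\frac12\rho|\bu|^2+\frac12|\bb|^2+G(\rho)\Big)+\mu\|\omega\|_2^2+\nu\|\Dv\bu\|_2^2+\|\nabla\bb\|_2^2=0 .
\]
Since $\overline P=a+(\gamma-1)\int G(\rho)$, this proves \eqref{en}. By \eqref{GN}, $\|\bb\|_\infty^2+\|\nabla\bb\|_2^2\le MB$, so $\|\bb\Delta\theta\|_2\le MB$. The momentum equation is the Helmholtz decomposition of $\rho\dot\bu+\bb\Delta\theta$, so
\begin{equation}\label{Helm}
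\|\nabla F\|_p+\|\nabla\omega\|_p\le M\|\rho\dot\bu+\bb\Delta\theta\|_p\qquad(p=2,4).
\end{equation}
This gives the first part of \eqref{ell}. The second follows from $\tF=\nu\Dv\bu-\tP$.
\end{proof}

Both higher estimates use one identity. We have $\nabla\dot\bu=(\partial_t+\bu\cdot\nabla)\nabla\bu+(\nabla\bu)^2$, and the Cayley--Hamilton theorem gives $(\nabla\bu)^2=(\Dv\bu)\nabla\bu-(\det\nabla\bu)\I$. Therefore
\begin{equation}\label{CH}
\nabla\dot\bu=\D\nabla\bu-(\det\nabla\bu)\,\I .
\end{equation}
We also note, from \eqref{S}, that
\begin{equation}\label{Pb}
\D P=-(\gamma-1)P\Dv\bu,\qquad\dot\bb=\Delta\bb-(\nabla\bu)^\top\bb .
\end{equation}

\begin{Proposition}\label{P1}
We have $\displaystyle\sup_{[0,T]}A^2+\int_0^TY\dt\le M$.
\end{Proposition}
\begin{proof}
Test the momentum equation with $\dot\bu$ and use \eqref{CH}. The multiple of $\I$ contributes neither to $\curl\dot\bu$ nor to $\sigma:\nabla\dot\bu$, so
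\[
\int\rho|\dot\bu|^2+\int\tF\,\D(\Dv\bu)+\mu\int\omega\,\D\omega-\int\sigma:\D\nabla\bu=2\int\tF\det\nabla\bu .
\]
Insert $\nu\Dv\bu=\tF+P-\overline P$. The time derivative of $\overline P$ drops out because $\int\tF=0$. Using \eqref{Pb} and
\[
\int f\,\D g=\ddt\int fg-\int\dot fg,\qquad\int f\,\D f=\frac12\ddt\int f^2+\frac12\int f^2\Dv\bu,
\]
we find that $\Phi_1=\int\big(\frac1{2\nu}\tF^2+\frac\mu2\omega^2-\sigma:\nabla\bu\big)$ satisfies
\begin{align*}
\Phi_1'+\int\rho|\dot\bu|^2={}&2\int\tF\det\nabla\bu-\frac12\int\Big(\frac{\tF^2}\nu+\mu\omega^2\Big)\Dv\bu\\
&+\frac1\nu\int\big((\gamma-1)P+\overline P\big)\tF\Dv\bu-\int\dot\sigma:\nabla\bu .
\end{align*}
We bound the four terms with \eqref{ell}. The first is at most $MA^2B$ by Lemma \ref{Wente}. The second is at most $MA(1+A)B$ by \eqref{GN}. The third is at most $MAB$ by Poincar\'e's inequality. The fourth is at most $M(AB^{3/2}+A^2B)$, since $|\dot\sigma|\le C|\bb|(|\Delta\bb|+|\bb||\nabla\bu|)$.

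Next, test the equation for $\bb$ in \eqref{Pb} with $-\Delta\bb$ and integrate the transport term by parts:
\[
\frac12\ddt\|\nabla\bb\|_2^2+\|\Delta\bb\|_2^2\le C\int|\nabla\bu|\big(|\nabla\bb|^2+|\bb||\Delta\bb|\big)\le M(A^2B+AB^{3/2}).
\]
Since $\frac1{2\nu}\tF^2\ge\frac\mu4(\Dv\bu)^2-M$ and $\|\sigma\|_2\le C\|\bb\|_4^2\le M\|\nabla\bb\|_2$, we have $\Phi_1\ge\frac\mu8\|\nabla\bu\|_2^2-M(1+\|\nabla\bb\|_2^2)$. So we may fix $\kappa\ge1$, with the same dependence as $M$, such that
\[
\Phi:=\Phi_1+\kappa(1+\|\nabla\bb\|_2^2)\ge M^{-1}(1+A^2).
\]
By Young's inequality,
\[
\Phi'+B^2\le M(AB+A^2B+AB^{3/2})\le\tfrac12B^2+MA^2\Phi .
\]
As $\Phi(0)\le M$ by \eqref{adm}, Gr\"onwall's lemma and \eqref{en} finish the proof.
\end{proof}

\begin{Corollary}\label{C1}
We have
\begin{gather}
\|\bu\|_{H^1}+\|\bb\|_{H^1}\le MA\le M,\qquad\|\dot\bu\|_{H^1}\le M\|\nabla\dot\bu\|_2,\label{c1}\\
\|\nabla\bu\|_4^4+\|\bb_t\|_2^2\le MY,\qquad Y\le M\big(1+\|\sqrt\rho\dot\bu\|_2^2+\|\bb_t\|_2^2\big).\label{c2}
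\end{gather}
\end{Corollary}
\begin{proof}
Since $\int\rho\bu=\int\rho\dot\bu=\int\bb=0$, \eqref{c1} follows from \eqref{Po}. Multiplying $(\Dv\bu)^2\le2(\tF/\nu)^2+M$ by $(\Dv\bu)^2$ and using Young's inequality gives $(\Dv\bu)^4\le4(\tF/\nu)^4+M(\Dv\bu)^2$. Hence, by \eqref{CZ}, \eqref{GN} and \eqref{ell},
\[
\|\nabla\bu\|_4^4\le M\big(\|\omega\|_4^4+\|\tF/\nu\|_4^4+A^2\big)\le MY .
\]
The other two bounds follow from $\|\bb_t-\Delta\bb\|_2\le\|\nabla\bu\|_2\|\bb\|_\infty+\|\bu\|_4\|\nabla\bb\|_4\le MAB^{1/2}$.
\end{proof}

We come to the weighted estimate, in which we allow a loss in $\nu$.

\begin{Proposition}\label{P2}
We have $\displaystyle\sup_{[0,T]}\tau Y+\int_0^T\tau\big(\|\nabla\dot\bu\|_2^2+\|\theta_{tt}\|_2^2+\|\nabla\bb_t\|_2^2\big)\dt\le M\nu^2$.
\end{Proposition}
\begin{proof}
Write $\rho\dot\bu=\Dv S$ with $S=\mu\nabla\bu+((\nu-\mu)\Dv\bu-P)\I-\sigma$, and apply $\D$. By the product rule, $\D\Dv S=\Dv(\D S-S(\nabla\bu)^\top)$. Thus \eqref{CH} and \eqref{Pb} give
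\[
\rho(\partial_t+\bu\cdot\nabla)\dot\bu=\cL\dot\bu+\Dv Q,\qquad
|Q|\le M\big(\nu|\nabla\bu|^2+|\nabla\bu|+|\bb|^4+|\bb||\bb_t|+|\bb||\bu||\nabla\bb|\big).
\]
Test with $\dot\bu$. By Corollary \ref{C1} and $H^1\hookrightarrow L^8$,
\begin{equation}\label{w1}
\ddt\|\sqrt\rho\dot\bu\|_2^2+\mu\|\nabla\dot\bu\|_2^2\le\mu^{-1}\|Q\|_2^2\le M\big(\nu^2Y+\|\bb_t\|_4^2\big).
\end{equation}
Next, $\theta_{tt}-\Delta\theta_t=-\dot\bu\cdot\bb+(\bu\cdot\nabla\bu)\cdot\bb-\bu\cdot\bb_t$. Squaring, integrating and using Corollary \ref{C1} again, we get
\begin{equation}\label{w2}
\ddt\|\bb_t\|_2^2+\|\theta_{tt}\|_2^2+\|\nabla\bb_t\|_2^2\le M\big(\|\nabla\dot\bu\|_2^2+Y+\|\bb_t\|_4^2\big).
\end{equation}
Add $\eta$ times \eqref{w2} to \eqref{w1}, with $\eta>0$ small and independent of $\nu$, and absorb $\|\bb_t\|_4^2\le MY^{1/2}\|\nabla\bb_t\|_2$ by Young's inequality. For $\Psi=\|\sqrt\rho\dot\bu\|_2^2+\eta\|\bb_t\|_2^2$ we obtain
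\[
\Psi'+M^{-1}\big(\|\nabla\dot\bu\|_2^2+\|\theta_{tt}\|_2^2+\|\nabla\bb_t\|_2^2\big)\le M\nu^2Y .
\]
Multiply by $\tau$ and integrate. Since $\Psi\le MY$ and $Y\le M(1+\Psi)$ by \eqref{c2}, Proposition \ref{P1} gives the claim.
\end{proof}

\begin{Corollary}\label{C2}
Let $K=\|\tF\|_\infty+\|\omega\|_\infty$. For $0<\varepsilon<1$ we have $\displaystyle\int_0^T\tau^\varepsilon K^2\dt\le M_\varepsilon\nu^{2\varepsilon}$.
\end{Corollary}
\begin{proof}
By \eqref{Helm}, \eqref{c1} and $\|\bb\Delta\theta\|_4\le\|\bb\|_8\|\Delta\theta\|_8\le MB$,
\begin{equation}\label{L4}
\|\nabla F\|_4+\|\nabla\omega\|_4\le M(B+\|\nabla\dot\bu\|_2).
\end{equation}
Define $p>2$ by $\frac1p=\frac{1-\varepsilon}2+\frac\varepsilon4$. The embedding $W^{1,p}\hookrightarrow L^\infty$, \eqref{ell} and \eqref{L4} give
\[
\tau^\varepsilon K^2\le M_\varepsilon\,(B^2)^{1-\varepsilon}\big(\tau B^2+\tau\|\nabla\dot\bu\|_2^2\big)^\varepsilon .
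\]
Now apply H\"older's inequality in time and Propositions \ref{P1} and \ref{P2}.
\end{proof}

\begin{Proposition}\label{P3}
There is $\nu_0$, with the same dependence as $M$, such that $\nu\ge\nu_0$ implies $\rho\le\frac34e^{1/4}\rho^*<\rho^*$ on $[0,T]\times\T$.
\end{Proposition}
\begin{proof}
Consider a point where $\rho\ge\frac34\rho^*$. Since $\|\rho_0\|_\infty\ge1$, there $P\ge\frac32ae^{(\gamma-1)C_0/a}\ge\frac32(a+(\gamma-1)C_0)$. So $\tP\ge a/4$ by \eqref{en}, and
\[
\nu(\partial_t+\bu\cdot\nabla)\log\rho=-\tF-\tP\le K-\frac a4\le\frac1a\tau^{1/4}K^2+\frac a4\big(\tau^{-1/4}-1\big).
\]
The right-hand side is nonnegative, and its last term vanishes for $t\ge1$. By Corollary \ref{C2} with $\varepsilon=\frac14$, its integral over $[0,T]$ is at most $M_1\nu^{1/2}$, with $M_1$ independent of $\nu$ and $T$. Initially $\rho\le\frac12\rho^*$. Integrating along a particle path from the last time at which $\rho=\frac34\rho^*$, we get
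\[
\rho\le\tfrac34\rho^*\exp(M_1\nu^{-1/2}).
\]
It suffices to take $\nu_0=\max\{1,\mu,16M_1^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\nu\ge\nu_0$.

\smallskip
\noindent\textit{Step 1. Smooth solutions are global.}
Take smooth data satisfying \eqref{adm}, and let $[0,T^*)$ be the maximal interval given by Lemma \ref{local}. By Proposition \ref{P3} and continuity, \eqref{boot} and all the estimates above hold on $[0,T^*)$. Suppose that $T^*<\infty$. We work on $[T^*/2,T^*)$, with constants $C,c>0$ that may depend on the solution, $\nu$ and $T^*$.

By Corollary \ref{C2}, $\Dv\bu\in L^1(0,T^*;L^\infty)$, so $q=\log\rho$ is bounded. By Proposition \ref{P2} and Corollary \ref{C1}, $\bu$ and $\bb$ are bounded in $W^{1,4}$. Thus $\|U\|_\infty\le C$. Put
\[
g=e+\|\nabla F\|_4+\|\nabla\omega\|_4,\qquad y=e+\|\nabla q\|_4 .
\]
Then $g\in L^2(T^*/2,T^*)$ by \eqref{L4}. From \eqref{CZ} and \eqref{BKM} we get $\|\nabla^2\bu\|_4\le C(g+y)$ and $\|\nabla\bu\|_\infty\le Cg\log(g+y)\le Cg^2\log y$. Differentiating the equation for $q$ gives
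\[
y'\le C\big(\|\nabla\bu\|_\infty\,y+\|\nabla^2\bu\|_4\big)\le Cg^2y\log y .
\]
Hence $y$ is bounded, and so $\|\nabla\bu\|_\infty\le C\|\nabla^2\bu\|_4\le Cg$.

The quantity
\[
N^2=1+\sum_{|\alpha|=5}\big(\|\nabla\partial^\alpha q\|_2^2+\mu\|\partial^\alpha\omega\|_2^2+\nu\|\partial^\alpha\Dv\bu\|_2^2+\|\nabla\partial^\alpha\bb\|_2^2\big)
\]
is comparable to $1+\|U\|_{H^6}^2$. By \eqref{Mo1}, $\|(f_1,f_2)\|_{H^5}+\|e^{-q}\|_{H^6}\le CN$. For $|\alpha|=5$, apply $\nabla\partial^\alpha$, $\partial^\alpha$, $\partial^\alpha$ to the three equations \eqref{HP}, and test with $\nabla\partial^\alpha q$, $-\cL\partial^\alpha\bu$, $-\Delta\partial^\alpha\bb$ (with the usual mollification in the transport equation). The remainders in Leibniz' rule have the forms
\[
\nabla\bu\,\nabla^6q,\qquad\partial^\beta\nabla q\;\partial^{\beta'}\nabla^2\bu,\qquad\partial^\beta\nabla e^{-q}\;\partial^{\beta'}\nabla^2\bu\qquad(|\beta|+|\beta'|=4).
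\]
By \eqref{Mo2} their $L^2$ norms are at most $C(\|\bu\|_{W^{6,4}}+gN)$. Consequently, using \eqref{GN},
\[
(N^2)'+c\|\nabla^7\bu\|_2^2\le C\big(\|\bu\|_{W^{6,4}}^2+g^2N^2\big)\le c\|\nabla^7\bu\|_2^2+Cg^2N^2 .
\]
So $N$ is bounded, and Lemma \ref{local} extends the solution beyond $T^*$. Hence $T^*=\infty$.

\smallskip
\noindent\textit{Step 2. Approximate solutions.}
With standard mollifiers $j_n$, set
\[
\rho_0^n=\Big(1-\frac1n\Big)j_n*\rho_0+\frac1n,\qquad\bu_0^n=j_n*\bu_0-\int\rho_0^n\,(j_n*\bu_0),\qquad\theta_0^n=j_n*\theta_0 .
\]
These data converge to $(\rho_0,\bu_0,\theta_0)$ in $L^2\times H^1\times H^2$ and satisfy \eqref{adm} for large $n$. Let $(\rho^n,\bu^n,\theta^n)$ be the global solutions from Step 1, and let $\bd^n=(\sin\theta^n,\cos\theta^n)$.

All the norms in \eqref{reg} are bounded uniformly in $n$. For the last line, use Corollary \ref{C2} with $\varepsilon<\frac2r-1$ and H\"older's inequality. The other bounds on $\bu^n$ and $F^n$ are in Lemma \ref{L1}, Corollary \ref{C1} and Propositions \ref{P1} and \ref{P2}. For the director, drop the index $n$. We have $\|\theta_t\|_2=\|\Delta\theta-\bu\cdot\bb\|_2\le MA$, and so $\|\theta_t\|_4^2+\|\nabla\bb\|_4^2\le MAY^{1/2}$ by \eqref{GN} and \eqref{c2}. The chain rule and \eqref{c1} then give the required bounds:
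\begin{gather*}
\|\nabla\bd\|_{H^1}\le M,\qquad\|\nabla^3\bd\|_2^2+\|\nabla\bd_t\|_2^2\le MY,\\
\|\bd_{tt}\|_2^2+\|\nabla^2\bd_t\|_2^2\le M\big(\|\theta_{tt}\|_2^2+\|\nabla\bb_t\|_2^2+Y\big).
\end{gather*}

\smallskip
\noindent\textit{Step 3. Passage to the limit.}
For each $T$, the sequences $\rho^n_t$, $\theta^n_t$ and $\sqrt t\,\bu^n_t=\sqrt t\,(\dot\bu^n-\bu^n\cdot\nabla\bu^n)$ are bounded in $L^\infty(0,T;H^{-1})$, $L^\infty(0,T;L^2)$ and $L^2(0,T;L^2)$, respectively. By the Arzel\`a--Ascoli theorem, along a subsequence and for all $0<t_0<T$,
\[
\rho^n\to\rho\ \text{ in }C([0,T];H^{-1}),\qquad\theta^n\to\theta\ \text{ in }C([0,T];W^{1,4}),\qquad\bu^n\to\bu\ \text{ in }C([t_0,T];L^4).
\]
Moreover $0\le\rho\le\rho^*$, $\rho^n(t)\rightharpoonup\rho(t)$ in $L^2$ for every $t$, and $\bu^n\to\bu$ strongly in $L^4(0,T;L^4)$ and weakly in $L^2(0,T;H^1)$. In particular $(\rho,\bu)$ solves the mass equation.

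Since $\int(\rho^n-\rho)=0$ and $P$ is increasing,
\[
\nu\int_0^t\!\!\int(\rho^n-\rho)\Dv\bu^n=\int_0^t\!\!\int(\rho^n-\rho)\big(\tF^n+P(\rho^n)\big)\ge\int_0^t\!\!\int(\rho^n-\rho)\big(\tF^n+P(\rho)\big).
\]
The last integral tends to zero, because $\tF^n$ is bounded in $L^2(0,T;H^1)$. Hence $\liminf\int_0^t\!\int\rho^n\Dv\bu^n\ge\int_0^t\!\int\rho\Dv\bu$, and Lemma \ref{renorm} yields
\[
\limsup_{n\to\infty}\int(\rho^n\log\rho^n)(t)\le\int(\rho\log\rho)(t).
\]
The function $z\log z-z^2/(2\rho^*)$ is convex on $[0,\rho^*]$, so its integral is weakly lower semicontinuous. It follows that $\limsup\|\rho^n(t)\|_2\le\|\rho(t)\|_2$, and so $\rho^n(t)\to\rho(t)$ in $L^2$ for every $t$. We can now pass to the limit in the weak form of \eqref{LC}--\eqref{data}, with $\bd=(\sin\theta,\cos\theta)$. Each quantity in \eqref{reg} converges in distributions on $(0,\infty)\times\T$, so the bounds of Step 2 hold for the limit.

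It remains to check continuity in time. For $\rho$ this is Lemma \ref{renorm}, and for $\nabla\bd$ it follows from $\theta\in C([0,T];W^{1,4})$. Set $\bu(0)=\bu_0$. By the momentum equation, $\rho^n\bu^n$ is uniformly Lipschitz from $[0,\infty)$ to $H^{-1}$, hence so is $\rho\bu$. For $s,t\ge0$ the field $\bv=\bu(t)-\bu(s)$ is bounded in $H^1$, so
\[
\int\rho(t)|\bv|^2=\int\big((\rho\bu)(t)-(\rho\bu)(s)\big)\cdot\bv-\int\big(\rho(t)-\rho(s)\big)\bu(s)\cdot\bv\le C\big(|t-s|+\|\rho(t)-\rho(s)\|_2\big).
\]
Together with $\sqrt\rho\in C([0,\infty);L^4)$, this gives $\sqrt\rho\bu\in C([0,\infty);L^2)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $(\rho_i,\bu_i,\bd_i)$, $i=1,2$, be two solutions with the same data, and let $\sigma_i=\nabla\bd_i\odot\nabla\bd_i-\frac12|\nabla\bd_i|^2\I$. We write $\delta\rho=\rho_1-\rho_2$, and similarly for the other quantities. Constants may depend on both solutions and on $T$. By \eqref{reg}, \eqref{GN}, \eqref{CZ} and \eqref{Po},
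\begin{gather*}
k:=1+\sum_{i=1}^2\|(\bu_i,\nabla\bd_i)\|_{W^{1,4}}\in L^4(0,T),\qquad
g:=k^2+\|\nabla\partial_t\bd_2\|_2+\sqrt t\,\|\dot\bu_2\|_{H^1}\in L^2(0,T),\\
\ell:=\|\Dv\bu_2\|_\infty+\|\curl\bu_2\|_\infty\in L^{3/2}(0,T).
\end{gather*}
By \eqref{Po}, the symmetric operator $\Lambda=\rho_1-\cL$ is coercive on $H^1$, and $\|\bv\|_{H^2}\le C\|\Lambda\bv\|_2$, uniformly in time. Define
\[
\mm=\rho_1\delta\bu,\qquad\bw=\Lambda^{-1}\mm,\qquad\chi=\delta\bd-\bw\cdot\nabla\bd_2,\qquad\phi=\Delta^{-1}\delta\rho,
\]
and
\[
E=\langle\Lambda\bw,\bw\rangle+\|\chi\|_2^2,\qquad Z=t^{-1}\|\nabla\phi\|_2^2,\qquad X^2=E+Z,\qquad V^2=\|\sqrt{\rho_1}\delta\bu\|_2^2+\|\nabla\delta\bd\|_2^2 .
\]
Then $\|\bw\|_{H^1}\le CX$, $\|\bw\|_{H^2}\le CV$ and $\|\chi-\delta\bd\|_{H^1}\le CkX$.

Since $\rho_1\bu_1\in L^\infty(0,T;L^4)$, the mass equation shows that $\Lambda:H^1\to H^{-1}$ is Lipschitz in time. Also $\partial_t\bu_i\in L^2(t_0,T;L^2)$ for $t_0>0$. Hence $\bw\in H^1(t_0,T;H^1)$ and $\chi\in H^1(t_0,T;L^2)$, which justifies the computations below. As $t\to0$, both $\mm=\delta(\rho\bu)-\delta\rho\,\bu_2$ and $\delta\bd$ tend to zero in $L^2$, and $\|\nabla\phi\|_2\le Ct$. Thus $X(0+)=0$.

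\medskip
\noindent\textbf{Step I.} \textit{Velocity and director.}
Subtracting the momentum equations and inserting $\mm=\Lambda\bw$, we find that $\bz=\bw_t+\delta\bu$ solves
\begin{equation}\label{z}
\Lambda\bz=\mm+\Dv(\rho_1\bu_1)\bw-\partial_j(\bu_1^j\mm)-\mm\cdot\nabla\bu_2-\Dv\delta\sigma-\delta\rho\,\dot\bu_2-a\nabla\delta\rho .
\end{equation}
For the last two terms use $\|\delta\rho\|_{H^{-1}}\le C\sqrt t\,X$, and for the others use H\"older's inequality. This gives
\begin{equation}\label{zb}
|\langle\Lambda\bz,\bv\rangle|\le Ck(V+X)\|\bv\|_{H^1}+CgX\|\bv\|_{H^2}\qquad(\bv\in H^2).
\end{equation}
Take $\bv=\bw$. Since $\langle\Lambda\delta\bu,\bw\rangle=\|\sqrt{\rho_1}\delta\bu\|_2^2$, we obtain
\[
\frac12\ddt\langle\Lambda\bw,\bw\rangle+\|\sqrt{\rho_1}\delta\bu\|_2^2=\langle\Lambda\bz,\bw\rangle+\int\rho_1(\bu_1\cdot\nabla\bw)\cdot\bw\le Cg(V+X)X .
\]
Taking instead $\bv=\Lambda^{-1}\bz$ in \eqref{zb} gives $\|\bz\|_2\le C(kV+gX)$. So $\bz$, unlike $\delta\bu$, is controlled in the vacuum region. The unknown $\chi$ is chosen so that only $\bz$ enters its equation:
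\[
\chi_t-\Delta\delta\bd=-\bz\cdot\nabla\bd_2-\bw\cdot\nabla\partial_t\bd_2-\bu_1\cdot\nabla\delta\bd+\delta\big(|\nabla\bd|^2\bd\big).
\]
The last two terms have $L^2$ norm at most $C(kV+k^3X)$, and $\|\chi\|_4\le C(V+kX)$. Testing with $\chi$ and using $g\ge k^2$, we get
\[
\frac12\ddt\|\chi\|_2^2+\|\nabla\delta\bd\|_2^2\le CX\big(k\|\bz\|_2+g\|\chi\|_4+kV+k^3X\big)\le C\big(gVX+g^2X^2\big).
\]
Adding the two differential inequalities and applying Young's inequality yields
\begin{equation}\label{E}
E'+V^2\le Cg^2(E+Z).
\end{equation}

\noindent\textbf{Step II.} \textit{Density.}
Let $y=\|\nabla\phi\|_2^2$. Test $\delta\rho_t+\Dv(\delta\rho\,\bu_2+\mm)=0$ with $\phi$ and integrate by parts. Since $\nabla\phi$ is bounded, \eqref{CZ} gives, for every $p\ge2$,
\[
y'\le C\int|\nabla\bu_2||\nabla\phi|^2+CV\sqrt y\le Cp\,\ell\,y^{1-1/p}+CV\sqrt y .
\]
Where $y>0$, choose $p=2\log(e+1/y)$. Then $y'\le C\ell\,\Omega(y)+CV\sqrt y$, where $\Omega(s)=s\log(e+1/s)$ is increasing and $\Omega(0)=0$. For $Z=y/t$ it follows that
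\begin{equation}\label{Z}
Z'\le C\ell\log(e+1/t)\,\Omega(Z)+CV\sqrt{Z/t}-Z/t\le C\ell\log(e+1/t)\,\Omega(Z)+C_1V^2
\end{equation}
with some $C_1\ge1$.

\medskip
\noindent\textbf{Step III.} \textit{Conclusion.}
By \eqref{E} and \eqref{Z}, the function $W=C_1E+Z$ satisfies
\[
W'\le C\big(g^2+\ell\log(e+1/t)\big)\,\Omega(W),\qquad W(0+)=0 .
\]
The coefficient is integrable on $(0,T)$ and $\int_0^1\mathrm{d}s/\Omega(s)=\infty$, so $W\equiv0$ by Osgood's lemma. Hence $\delta\rho$, $\bw$, $\mm$ and $\delta\bd$ vanish. Now \eqref{z} reads $\Lambda\delta\bu=0$, and so $\delta\bu=0$. \qed

\end{document}
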